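# The Natural Display ∞-Topos of Coalgebras

Claude

*Autonomous unpublished manuscript*

## Abstract

Kock and Wraith (1971) proved that the coalgebras for a Cartesian comonad on a topos form a topos. Zwanziger (2023) refined this to natural typoses and natural display toposes, which carry a universe. We determine how far his theorem extends to higher categories, where identity types are intensional and universes can be univalent.

The theorem holds for $(n,1)$-categories for every finite $n$, under weaker assumptions on the comonad, and the construction preserves univalence. For ∞-categories, it holds whenever the coalgebras are countably complete. Over a natural display ∞-topos with countable sums, this condition is also necessary.

The condition can fail. We construct a Cartesian comonad on the ∞-topos of spaces whose coalgebras are not Cartesian closed. For every inaccessible cardinal, it preserves the small maps, yet the small maps of coalgebras have no classifier. The unrestricted ∞-categorical forms of both earlier theorems are therefore false.

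# Chapter 1

# Introduction

The main theorem of Zwanziger (2023, Theorem 5.1.3) concerns a Cartesian comonad $\Box$ on a Cartesian natural model $\mathbf C$. It says that the natural model of coalgebras $\mathbf C^\Box$ inherits four properties from $\mathbf C$: being Cartesian closed, admitting a type classifier, being a natural typos, and being a natural display topos. We study this statement in all dimensions.

**Outline** Section 1.1 explains why higher dimensions are needed. Section 1.2 describes our approach, and Section 1.3 lists the results.

## 1.1 Intensional Type Theory

Natural typoses were introduced with intensional type theory in view. However, the displays over each context of a typos are closed under finite limits. The diagonal $\Gamma.A\to\Gamma.A.A$, which equalizes the two variables, is therefore a display. In a 1-category it is also a monomorphism, so the resulting identity types are extensional. In particular, no universe containing a type with a nontrivial automorphism can be univalent.

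The same axioms make sense in an ∞-category. There the diagonal is an intensional identity type, and a type classifier can be a univalent universe. Models of homotopy type theory present ∞-categories with such universes (Apol and Petrowitsch, 2025).

## 1.2 Towers

The 1-categorical proof cuts exponentials and universes out of cofree coalgebras by finitely many equations. In an ∞-category, a coalgebra structure involves infinitely many coherences, while a Cartesian comonad preserves only finite limits.

We generate all the coherences by repeating one elementary step. This presents each exponential, the type classifier, and the subobject classifier as the formal limit of a tower of coalgebras. Each step lowers a truncation level, so in finite dimensions the tower stops.

In general, everything depends on whether these towers have limits. We show that they need not, even over the ∞-topos of spaces. All our higher results concern ∞-categories; we do not construct strict presentations of them.

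## 1.3 Summary of Contributions

We obtain:

- towers presenting exponentials and classifiers of coalgebras, with no completeness or accessibility assumption (Propositions 3.2.1 and 3.2.2);
- all four parts of Zwanziger's theorem, together with preservation of univalence, whenever every map of $\mathbf C$ is truncated or $\mathbf C^\Box$ is countably complete (Theorem 4.1.1);
- the necessity of countable completeness in the presence of countable sums (Corollary 4.2.2);
- a Cartesian comonad on spaces whose coalgebras have neither exponentials nor a type classifier (Theorem 5.3.3);
- the failure of the unrestricted theorem for a fixed universe, even for accessible comonads (Proposition 5.3.4).

# Chapter 2

# Preliminaries

## 2.1 ∞-Categories

We use the ∞-category theory of Lurie (2009, 2017), and do not require ambient ∞-categories to be small. We write $\mathcal S$ for spaces and $\mathcal S_*$ for pointed spaces. An ∞-category is **Cartesian** if it has finite limits, and a functor is **Cartesian** if it preserves them.

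A **tower** is a diagram indexed by $\mathbb N^{\mathrm{op}}$. Its limit is an equalizer of two endomorphisms of the product of its terms. Conversely, a countable product is the limit of its finite partial products. Given finite limits, these two kinds of limit are thus interchangeable.

A map is $(-2)$**-truncated** if it is an equivalence, and $n$**-truncated** if its diagonal is $(n-1)$-truncated. It is **truncated** if it is $n$-truncated for some $n$. Every map in an $(n+1,1)$-category is $n$-truncated. The $n$-truncated maps are stable under pullback and are preserved by functors that preserve pullbacks. They also satisfy **cancellation**: if $vu$ is $n$-truncated and $v$ is $(n+1)$-truncated, then $u$ is $n$-truncated.

A **square** $x\to y$ is a morphism of the arrow ∞-category $\mathbf C^{\to}$. Its **gap** is the map
$$\operatorname{dom}x\longrightarrow \operatorname{cod}x\times_{\operatorname{cod}y}\operatorname{dom}y .$$
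The gap of a composite $x\to y\to z$ is the gap of $x\to y$ followed by a pullback of the gap of $y\to z$. The gap of a base change of a square in $\mathbf C^\to$ is a pullback of the original gap. Both facts follow by pasting pullbacks.

## 2.2 Natural ∞-Models

We adapt the definitions of Zwanziger (2023, Chapter 3). For related notions, see Awodey (2018), Gepner and Kock (2017), and Nguyen and Uemura (2022).

**Definition 2.2.1.** A **Cartesian display ∞-category** is a Cartesian ∞-category $\mathbf C$ with a class $\mathcal D$ of maps, called **displays**, stable under equivalence and pullback. We require each full subcategory $\mathcal D(\Gamma)\subseteq\mathbf C/\Gamma$ of displays to be closed under finite limits. We call $\mathbf C$

- **locally small** if the exponential $B^A$ exists in $\mathbf C/\Gamma$ for all $A,B\in\mathcal D(\Gamma)$;
- **Cartesian closed** if these exponentials exist and are displays, and the underlying ∞-category is Cartesian closed;
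- **countably complete** if it has limits of towers, and each $\mathcal D(\Gamma)$ is closed under them.

Write $\mathcal D^\simeq$ for the presheaf sending $\Gamma$ to the maximal ∞-groupoid of $\mathcal D(\Gamma)$.

**Definition 2.2.2.** A **Cartesian natural ∞-model** is a Cartesian display ∞-category with a presheaf of spaces $\mathrm{Tp}$ and a map $\mathrm{Tp}\to\mathcal D^\simeq$ that is objectwise surjective on components. Such a model

- is **univalent** if this map is an equivalence;
- **admits a type classifier** if it is locally small and $\mathrm{Tp}$ is representable;
- is a **natural ∞-typos** if it is Cartesian closed, its displays compose, and it admits a type classifier;
- is a **natural display ∞-topos** if it is a locally Cartesian closed natural ∞-typos with a subobject classifier $\top:1\to\Omega$ such that $\top$ and $\Omega\to1$ are displays.

When $\mathbf C$ is a 1-category and $\mathrm{Tp}$ is set-valued, the last three notions are Zwanziger's. His indexed category of types has $\mathrm{Tp}$ as its presheaf of objects and takes its morphisms from the displays. If $\mho$ represents $\mathrm{Tp}$, the presheaf of morphisms is represented by the exponential of the two generic displays over $\mho\times\mho$, and this exists exactly when $\mathbf C$ is locally small. Local Cartesian closure is automatic in a topos.

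**Example 2.2.3.** Let $\kappa$ be inaccessible. A space is $\kappa$**-small** if its set of components and all its homotopy groups have cardinality less than $\kappa$. With the maps having $\kappa$-small fibers as displays, $\mathcal S$ is a univalent natural display ∞-topos, which we denote by $(\mathcal S,\kappa)$. For $n\ge0$, the $(n+1)$-types form another, whose displays are the $n$-truncated maps with $\kappa$-small fibers.

**Lemma 2.2.4.** *In a Cartesian display ∞-category, the displays are closed under pullbacks in $\mathbf C^\to$.*

*Proof.* Given $x\to z\leftarrow y$, pull all three displays back to $\Gamma=\operatorname{cod}x\times_{\operatorname{cod}z}\operatorname{cod}y$. Their fiber product in $\mathcal D(\Gamma)$ is $x\times_zy$. ∎

## 2.3 Comonads

Comonads are homotopy coherent. We write $U:\mathbf C^\Box\to\mathbf C$ for the forgetful functor and $F$ for its right adjoint, so that $\Box=UF$.

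The Barr–Beck–Lurie theorem says that a left adjoint $U$ is comonadic if and only if it is conservative and every $U$-split cosimplicial object has a limit preserved by $U$ (Lurie, 2017, Theorem 4.7.3.5, dualized). A comonadic $U$ creates colimits. Moreover, each coalgebra $X$ is the limit of its resolution $(FU)^{\bullet+1}X$, which is $U$-split naturally in $X$.

We recall a standard consequence.

**Lemma 2.3.1.** *Let $(X_j)$ be a diagram of coalgebras. If $\lim_jUX_j$ exists and is preserved by every $\Box^k$, then $\lim_jX_j$ exists and is preserved by $U$.*

*Proof.* Put $A=\lim_jUX_j$. The limits $Y^k=\lim_j(FU)^{k+1}X_j\simeq F\Box^kA$ exist and are preserved by $U$. Thus $UY^\bullet$ is a limit of split cosimplicial objects, and is split with augmentation $A$. So $Y=\lim Y^\bullet$ exists and $UY\simeq A$. Interchanging limits of mapping spaces identifies $Y$ with $\lim_jX_j$. ∎

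**Definition 2.3.2.** A **display comonad** on a Cartesian display ∞-category is a comonad that preserves pullbacks and displays.

We ask neither that $\Box1\simeq1$ nor that $\Box$ act on $\mathrm{Tp}$.

For a display comonad, $\mathbf C^\Box$ has the terminal object $F1$. It also has pullbacks, which $U$ preserves and reflects. Declaring $x$ to be a display when $Ux$ is one makes $\mathbf C^\Box$ a Cartesian display ∞-category, with displays $\mathcal D_\Box$.

If $\mathbf C$ is a Cartesian natural ∞-model, the **natural ∞-model of coalgebras** is given by
$$\mathrm{Tp}_\Box(\Gamma)=\mathrm{Tp}(U\Gamma)\times_{\mathcal D^\simeq(U\Gamma)}\mathcal D_\Box^\simeq(\Gamma).\tag{2.1}$$
A type over $\Gamma$ is thus a type $A$ over $U\Gamma$, together with a coalgebra structure on $U\Gamma.A$ over $\Gamma$. In Zwanziger's setting this is his natural model of coalgebras, by Proposition 4.2.3 and Section 4.4 of Zwanziger (2023).

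# Chapter 3

# Towers of Coalgebras

Exponentials and classifiers of coalgebras are instances of one universal problem, which we solve here by a tower.

Throughout, $\Box$ is a display comonad on a Cartesian display ∞-category $\mathbf C$. We call a display $p$ **exponentiable** if, for every pullback $A\in\mathcal D(\Gamma)$ of $p$ and every $B\in\mathcal D(\Gamma)$, the exponential $B^A$ exists in $\mathbf C/\Gamma$.

**Outline** Section 3.1 constructs the tower. Section 3.2 specializes it to exponentials and classifiers.

## 3.1 The Construction

Fix an exponentiable display $p$. The basic step is a distributivity pullback in the sense of Weber (2015).

**Lemma 3.1.1.** *Let $q$ be a display and $q\to p$ a square. Among the squares $x\to q$ whose composite $x\to p$ is a pullback, there is a terminal one, $q^\sharp\to q$. The map $q^\sharp$ is a display.*

*Proof.* Write $q:B\to\Gamma$. Let $A\to\Gamma$ be the pullback of $p$, and $r:B\to A$ the gap. A square of the stated kind amounts to an object $T\in\mathbf C/\Gamma$ and a lift of the projection $T\times_\Gamma A\to A$ through $r$. The arrow $x$ is then $T\times_\Gamma A\to T$.

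The presheaf of such lifts is represented by the fiber of $r^A:B^A\to A^A$ over the identity. Its ∞-category of elements therefore has a terminal object. Finally, $q^\sharp$ is a pullback of $p$. ∎

Now fix a display $g$ of $\mathbf C^\Box$ and a square $Ug\to p$. A **solution** is a square $x\to g$ in $\mathbf C^\Box$ such that $Ux\to Ug\to p$ is a pullback. Solutions form a full subcategory of $(\mathbf C^\Box)^\to/g$.

Define a tower of arrows $g_k:\Gamma_k\to\Delta_k$ by
$$g_0=g,\qquad q_k=(Ug_k)^\sharp,\qquad g_{k+1}=g_k\times_{FUg_k}Fq_k ,\tag{3.1}$$
where $g_k\to FUg_k$ is the unit. Each $g_k$ is a display, by induction and Lemma 2.2.4. Transposing the projection to $Fq_k$ factors $Ug_{k+1}\to Ug_k$ through $q_k$. We obtain an interleaved tower
$$\cdots\to Ug_2\to q_1\to Ug_1\to q_0\to Ug_0\to p.\tag{3.2}$$

**Theorem 3.1.2.**

1. *The codomain functor identifies the solutions with the ∞-category of elements of the presheaf $\lim_k\operatorname{Map}(-,\Delta_k)$ on $\mathbf C^\Box$.*
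2. *If the gap of $Ug\to p$ is $n$-truncated, then $g_{k+1}\to g_k$ is an equivalence for all $k\ge n+2$.*

*Proof.* 1. Identify coalgebras with representable presheaves. Let $\hat g:\hat\Gamma\to\hat\Delta$ be the limit of the $g_k$ in presheaves.

Consider a square $x\to g_k$ such that $Ux\to p$ is a pullback. By (3.1) and adjunction, its lifts to $g_{k+1}$ are the lifts of $Ux\to Ug_k$ to $q_k$. These form a contractible space by Lemma 3.1.1. Hence every solution has a contractible space of lifts to $\hat g$. Solutions are therefore equivalent to squares $x\to\hat g$ for which $Ux\to p$ is a pullback.

Next, take a coalgebra $\Theta$ and a map $\Theta\to\hat\Delta$. Put $X_k=\Theta\times_{\Delta_k}\Gamma_k$. The object $U\Theta$ carries a cone to the codomains in (3.2). Pulling (3.2) back along this cone gives a tower
$$\cdots\to UX_2\to A_1\to UX_1\to A_0\to UX_0\to A$$
over $U\Theta$, where $A$ is the pullback of $p$. Each $A_k\to A$ is an equivalence, because $q_k\to p$ is a pullback.

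This tower has a cofinal subtower of equivalences, and so does its image under any functor. Hence $\lim_kUX_k$ exists, maps to $A$ by an equivalence, and is preserved by every functor. By Lemma 2.3.1, the coalgebra $X_\Theta=\lim_kX_k$ exists and $UX_\Theta\to A$ is an equivalence. By construction, $X_\Theta$ represents $\Theta\times_{\hat\Delta}\hat\Gamma$.

Finally, let $x:X\to\Theta$ be an arrow of coalgebras with a square $x\to\hat g$. The gap of $Ux\to p$ is the composite $UX\to UX_\Theta\simeq A$. As $U$ is conservative, $Ux\to p$ is a pullback exactly when $x\to\hat g$ is one. All pullbacks of $\hat g$ to representables are representable, so such squares are equivalent to maps $\Theta\to\hat\Delta$.

2. Suppose that $Ug_k\to p$ has $m$-truncated gap, with $m\ge-1$. Since $q_k\to p$ is a pullback, cancellation shows that $q_k\to Ug_k$ has $(m-1)$-truncated gap. This property passes successively to $Fq_k\to FUg_k$, to its base change $g_{k+1}\to g_k$, and to $Ug_{k+1}\to Ug_k$.

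By cancellation again, $Ug_{k+1}\to q_k$ has $(m-1)$-truncated gap. So does $Ug_{k+1}\to p$, because $q_k\to p$ is a pullback.

It follows that $Ug_{n+2}\to p$ is a pullback. From that stage on, $q_k\simeq Ug_k$ and $g_{k+1}\simeq g_k$. ∎

## 3.2 Exponentials and Classifiers

**Proposition 3.2.1.** *Let $A,B\in\mathcal D_\Box(\Gamma)$, with $UA\to U\Gamma$ exponentiable. There is a tower $(\Delta_k)$ in $\mathbf C^\Box/\Gamma$ such that*
$$\operatorname{Map}_\Gamma(-\times_\Gamma A,B)\simeq\lim_k\operatorname{Map}_\Gamma(-,\Delta_k).$$
*It is eventually constant if $UB\to U\Gamma$ is truncated. It lies in $\mathcal D_\Box(\Gamma)$ if exponentials of displays in $\mathbf C$ are displays.*

*Proof.* Take $g:A\times_\Gamma B\to\Gamma$ and $p:UA\to U\Gamma$, with $Ug\to p$ given by projection. Since $U$ reflects pullbacks, a solution is an object $T\to\Gamma$ together with a map $T\times_\Gamma A\to B$ over $\Gamma$. The gap of $Ug\to p$ is a pullback of $UB\to U\Gamma$. Theorem 3.1.2 gives the first two claims.

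For the last, we show inductively that $U\Delta_k$ and $U\Gamma_k$ lie in $\mathcal D(U\Gamma)$. This is clear for $k=0$. The universal property in Lemma 3.1.1 gives, in $\mathbf C/U\Gamma$,
$$\operatorname{cod}q_k\simeq U\Delta_k\times_{(U\Delta_k\times UA)^{UA}}(U\Gamma_k)^{UA},\qquad \operatorname{dom}q_k\simeq\operatorname{cod}q_k\times UA .$$
Both objects therefore lie in $\mathcal D(U\Gamma)$. Now $U\Delta_{k+1}\to U\Gamma$ is the pullback in $\mathbf C^\to$ of
$$(U\Delta_k\to U\Gamma)\longrightarrow\Box(U\Delta_k\to U\Gamma)\longleftarrow\Box(\operatorname{cod}q_k\to U\Gamma).$$
It is a display by Lemma 2.2.4. The same argument with domains treats $U\Gamma_{k+1}$. ∎

**Proposition 3.2.2.** *Let $p$ be an exponentiable display. There is a tower $(\mho_k)$ of coalgebras, with $\mho_0=F(\operatorname{cod}p)$, such that the elements of $\lim_k\operatorname{Map}(-,\mho_k)$ form the ∞-category of arrows $x$ of $\mathbf C^\Box$ equipped with a pullback square $Ux\to p$. It is eventually constant if $p$ is truncated.*

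*Proof.* Apply Theorem 3.1.2 to $g=Fp$ and the counit $\Box p\to p$. By adjunction, the solutions are as described. If $p$ is $n$-truncated, so is $\Box p$. The gap is then $n$-truncated by cancellation. ∎

# Chapter 4

# The Natural Display ∞-Topos of Coalgebras

We now take the limits of these towers.

**Outline** Section 4.1 proves the main theorem. Section 4.2 examines its completeness hypothesis.

## 4.1 Main Theorem

**Theorem 4.1.1.** *Let $\mathbf C$ be a Cartesian natural ∞-model and $\Box$ a display comonad on it. Suppose that*

*(a) every map of $\mathbf C$ is truncated, or*

*(b) $\mathbf C^\Box$ is countably complete.*

*Then the following hold.*

1. *If $\mathbf C$ and the ∞-category $\mathbf C/\Box1$ are Cartesian closed, so is $\mathbf C^\Box$.*
2. *If $\mathbf C$ admits a type classifier, so does $\mathbf C^\Box$.*
3. *If $\mathbf C$ is a natural ∞-typos and $\mathbf C/\Box1$ is Cartesian closed, then $\mathbf C^\Box$ is a natural ∞-typos.*
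4. *If $\mathbf C$ is a natural display ∞-topos, so is $\mathbf C^\Box$.*
5. *If $\mathbf C$ is univalent, so is $\mathbf C^\Box$.*

Hypothesis (a) holds in every $(n,1)$-category with $n$ finite. The assumption on $\mathbf C/\Box1$ is automatic when $\Box$ is Cartesian. Theorem 5.1.3 of Zwanziger (2023) is thus contained in the case $n=1$.

*Proof.* Under either hypothesis, the towers of Section 3.2 have limits, and those lying in some $\mathcal D_\Box(\Gamma)$ have their limits there. We may also apply Section 3.2 with *all* maps declared to be displays, and the resulting towers again have limits.

1. Exponentials of displays exist and are displays by Proposition 3.2.1.

   For the underlying ∞-category, declare all maps to be displays and take $\Gamma=F1$. Every $UA\to\Box1$ is then exponentiable. Indeed, given $Y\to T$ in $\mathbf C/\Box1$, the required exponential over $T$ is $T\times_{T^{UA}}Y^{UA}$, computed in $\mathbf C/\Box1$. Proposition 3.2.1 now gives all exponentials in $\mathbf C^\Box$.

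2. As $\mathbf C$ is locally small, every display is exponentiable. Hence $\mathbf C^\Box$ is locally small by Proposition 3.2.1.

   Let $\mho$ represent $\mathrm{Tp}$, and let $p$ be the display of the generic type over $\mho$. By (2.1), an element of $\mathrm{Tp}_\Box$ is an arrow $x$ of coalgebras with a pullback square $Ux\to p$. By Proposition 3.2.2, $\mathrm{Tp}_\Box$ is represented by $\lim_k\mho_k$.

3. Displays of coalgebras compose because their underlying maps do. Apply (1) and (2).

4. Since $\mathbf C$ is locally Cartesian closed, (3) applies. Proposition 3.2.1, with all maps as displays, shows that $\mathbf C^\Box$ is locally Cartesian closed.

   The functor $U$ preserves and reflects monomorphisms. Proposition 3.2.2 for $p=\top$ therefore gives a subobject classifier $\Omega_\Box$. The map $\Omega_\Box\to F\Omega$ represents $\operatorname{Sub}(\Gamma)\to\operatorname{Sub}(U\Gamma)$. This is injective, because $U$ is conservative and preserves intersections.

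   Every monomorphism of $\mathbf C$ is a pullback of $\top$, so every monomorphism of $\mathbf C^\Box$ is a display. In particular, the universal one is a display, and $\Omega_\Box\rightarrowtail F\Omega\to F1$ is a composite of displays.

5. By (2.1), $\mathrm{Tp}_\Box\to\mathcal D_\Box^\simeq$ is a pullback of an equivalence. ∎

## 4.2 Corollaries

**Corollary 4.2.1.** *The conclusions of Theorem 4.1.1 hold if $\mathbf C$ is countably complete and the display comonad $\Box$ preserves limits of towers.*

*Proof.* Lemma 2.3.1 gives hypothesis (b). ∎

We say that a natural display ∞-topos has **countable sums** if it has disjoint countable coproducts and each $\mathcal D(\Gamma)$ is closed under them. The models $(\mathcal S,\kappa)$ are examples.

**Corollary 4.2.2.** *Let $\Box$ be a display comonad on a natural display ∞-topos $\mathcal E$ with countable sums. Then $\mathcal E^\Box$ is a natural display ∞-topos if and only if it is countably complete.*

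*Proof.* Sufficiency is Theorem 4.1.1. For necessity, take a sequence $X_k\to\Gamma$ in $\mathcal E^\Box$, and form
$$X=\coprod_kX_k\longrightarrow N=\coprod_k\Gamma.$$
Countable coproducts are disjoint and universal in $\mathcal E$, hence in $\mathcal E^\Box$. Working in $\mathcal E^\Box/\Gamma$, the fiber of $X^N\to N^N$ over the identity therefore represents
$$T\mapsto\operatorname{Map}_N(T\times N,X)\simeq\prod_k\operatorname{Map}_\Gamma(T,X_k).$$
This product is a display when every $X_k$ is. ∎

# Chapter 5

# A Counterexample on Spaces

It remains to decide whether countable completeness of the coalgebras is automatic over a sufficiently good base. We show that it fails over $\mathcal S$.

We will construct an endofunctor $\Phi$ whose square kills cofree objects, but which strictly enlarges certain limits of cofree objects. The first property yields a comonad. The second prevents its coalgebras from having countable products.

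**Outline** Section 5.1 constructs $\Phi$, and Section 5.2 studies its coalgebras. Section 5.3 converts these into the coalgebras for a comonad on $\mathcal S$.

## 5.1 An Endofunctor

For a pointed space $Z$, define a spectrum $EZ$ by
$$(EZ)_k=\operatorname*{colim}_{r\ge k}\ \prod_{m\ge r}\Omega^{m-k}Z,$$
where the transition maps are projections. Products and filtered colimits commute with finite limits. Hence $\Omega(EZ)_{k+1}\simeq(EZ)_k$, the functor $E$ is Cartesian, and
$$\pi_jEZ=\operatorname*{colim}_r\prod_{m\ge r}\pi_{m+j}Z.\tag{5.1}$$

Write $\mathrm{Sp}_{\mathbb Q}$ for rational spectra and $M^\vee$ for the function spectrum from $M$ to the Eilenberg–Mac Lane spectrum of $\mathbb Q$. Thus $\pi_jM^\vee=(\pi_{-j}M)^*$, where $(-)^*=\operatorname{Hom}(-,\mathbb Q)$. We obtain a Cartesian functor
$$D:\mathcal S_*\to\mathrm{Sp}_{\mathbb Q},\qquad DZ=(EZ)^{\vee\vee}.$$

Let $\mathcal N=\operatorname{Fun}(B\mathbb N,\mathcal S_*)$ be the ∞-category of pointed spaces with an endomorphism $s$. Here $B\mathbb N$ is the one-object category of the monoid $\mathbb N$. Define a Cartesian functor
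$$H:\mathcal N\to\mathrm{Sp}_{\mathbb Q},\qquad H(Z,s)=\lim\big(\cdots\xrightarrow{Ds}DZ\xrightarrow{Ds}DZ\big).$$
This is the dual of the mapping telescope of $s$ on $(EZ)^\vee$. Consequently,
$$\pi_0H(Z,s)=h(\pi_0EZ),\qquad\text{where}\quad h(M)=\big(M^*[s^{-1}]\big)^*.\tag{5.2}$$
The functor $h$ is exact on $\mathbb Z[s]$-modules.

Let $K=\mathbb{CP}^\infty$, with base point $i:*\to K$ and generator $t\in H^2(K;\mathbb Q)$. We write $c$ for the formation of constant $K$-indexed diagrams and $i_*$ for right Kan extension along $i$.

The class $t$ is a map of local systems $c\mathbb Q\to\Sigma^2c\mathbb Q$. Tensoring with it gives a natural map $t:M\to\Sigma^2M$ for $M\in\operatorname{Fun}(K,\mathrm{Sp}_{\mathbb Q})$. Define
$$G:\operatorname{Fun}(K,\mathrm{Sp}_{\mathbb Q})\to\mathcal N,\qquad GM=\Omega^\infty\prod_{j\in\mathbb Z}\Sigma^j\lim_KM,$$
where $s$ maps the $j$th factor to the $(j+2)$nd by $t$. The functor $G$ preserves all limits.

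**Lemma 5.1.1.** *Let $W\in\mathrm{Sp}_{\mathbb Q}$ and put $A=\prod_{j\in\mathbb Z}\pi_jW$. Then*

1. $HGi_*W\simeq0$;
2. $\dim\pi_0HGcW\ge\dim A^{**}$.

*Proof.* 1. The map $t:i_*W\to i_*\Sigma^2W$ is null, because its transpose factors through the restriction of $t$ to the base point. So $s$ is null on $Gi_*W$. The tower defining $HGi_*W$ thus has null transition maps, and its limit vanishes by the Milnor sequence.

2. We have $\pi_m\lim_KcW=\prod_{l\ge0}(\pi_{m+2l}W)\,t^l$. Taking the product over all shifts gives
$$\pi_mGcW\cong A[[t]]\qquad(m\ge1),$$
with $s$ acting by multiplication by $t$. By (5.1), constant sequences embed this $\mathbb Z[s]$-module in $\pi_0EGcW$.

So $A[t]/(t-1)$ is a subquotient of $\pi_0EGcW$. It is the module $A$ with $s$ acting as the identity, and $h$ sends it to $A^{**}$. By (5.2) and exactness, $A^{**}$ is a subquotient of $\pi_0HGcW$. ∎

Put $\mathcal B=\operatorname{Fun}(K,\mathcal N)$, and define
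$$\Phi:\mathcal B\to\mathcal B,\qquad\Phi Y=c\,G(H\circ Y).$$
For $Y\in\mathcal B$, write $|Y|$ for the underlying pointed space at the base point of $K$. The functor $|-|$ is conservative and preserves limits. It has the right adjoint
$$CZ=i_*(Z^{\mathbb N},\mathrm{shift}),$$
and is therefore comonadic.

**Lemma 5.1.2.**

1. *If $(Y_j)$ is a diagram in $\mathcal B$ and $D$ preserves $\lim_j|Y_j|$, then $\Phi$ preserves $\lim_jY_j$. In particular, $\Phi$ is Cartesian.*
2. *For every pointed space $Z$, we have $\Phi^2CZ\simeq0$. Moreover, naturally in $Z$,*
$$|\Phi CZ|\simeq\Omega^\infty RZ,\qquad\text{where}\quad RZ=\prod_{j\in\mathbb Z}\Sigma^jH(Z^{\mathbb N},\mathrm{shift}).$$

*Proof.* 1. Limits in $\mathcal B$ are pointwise, and $K$ is connected. So pointwise application of $D$ preserves the given limit. The remaining steps in the definition of $\Phi$ preserve all limits.

2. For $Q\in\mathcal N$, each value of $i_*Q$ is a limit indexed by a path space of $K$. These path spaces are circles, so the limits are finite, and $H\circ i_*Q\simeq i_*HQ$. Hence $\Phi i_*Q\simeq cGi_*HQ$. Since $\lim_Ki_*\simeq\mathrm{id}$, this gives the formula. Finally, $\Phi^2i_*Q\simeq cGc(HGi_*HQ)$, which vanishes by Lemma 5.1.1(1). ∎

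Let $W_0$ be the Eilenberg–Mac Lane spectrum of a rational vector space of countably infinite dimension.

**Lemma 5.1.3.** *There is no $Y\in\mathcal B$ with $Y\simeq cGcW_0\times\Phi Y$.*

*Proof.* Such a $Y$ would be a constant diagram, say $cQ$. Then $\Phi Y\simeq cGcHQ$, so that
$$Q\simeq GcW,\qquad\text{where}\quad W=W_0\times HQ.$$
The vector space $A=\prod_j\pi_jW$ is infinite-dimensional and contains $\pi_0HQ\cong\pi_0HGcW$. Lemma 5.1.1(2) gives $\dim A\ge\dim A^{**}$. This is impossible, since dualization strictly increases infinite dimensions. ∎

## 5.2 Its Coalgebras

Let $\mathcal A$ be the ∞-category of pairs $(Y,\ \xi:Y\to\Phi Y)$, with forgetful functor $V:\mathcal A\to\mathcal B$. This is a lax equalizer, and we use the following properties of it (Nikolaus and Scholze, 2018, Proposition II.1.5):

- a map $(Y,\xi)\to(Y',\xi')$ is a map $f:Y\to Y'$ with a homotopy $\xi'f\simeq\Phi f\circ\xi$;
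- $V$ is conservative and creates colimits;
- $V$ creates every limit that $\Phi$ preserves.

Thus $\mathcal A$ is pointed, Cartesian and cocomplete. The functor $U_0=|V(-)|:\mathcal A\to\mathcal S_*$ is Cartesian and conservative. We call $X\in\mathcal A$ $\kappa$-small if $U_0X$ is.

**Lemma 5.2.1.** *The functor $U_0$ has a right adjoint $F_0$, and*
$$U_0F_0Z\simeq Z^{S^1\times\mathbb N}\times\Omega^\infty RZ$$
*naturally in $Z$. For every inaccessible $\kappa$, the functor $F_0$ preserves $\kappa$-smallness.*

*Proof.* Put $Y=CZ$. Since $\Phi^2Y\simeq0$, the first projection induces an equivalence $\Phi(Y\times\Phi Y)\simeq\Phi Y$. The second projection therefore makes $Y\times\Phi Y$ an object $F_0Z$ of $\mathcal A$.

A map $(Y',\xi)\to F_0Z$ consists of $f:Y'\to Y$, a map $f':Y'\to\Phi Y$, and a homotopy $f'\simeq\Phi f\circ\xi$. Given $f$, the last two data form a contractible space. Hence
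$$\operatorname{Map}((Y',\xi),F_0Z)\simeq\operatorname{Map}(Y',CZ)\simeq\operatorname{Map}(|Y'|,Z).$$

The formula follows from Lemma 5.1.2(2). For the last claim, $R$ is built from countable limits, countable colimits and duals. All of these keep homotopy groups of cardinality below $\kappa$. ∎

**Lemma 5.2.2.** *There are loop objects $L_0,L_1,\ldots$ in $\mathcal A$, each $\kappa$-small for every inaccessible $\kappa$, such that $\prod_k\operatorname{Map}(-,L_k)$ is not a retract of a representable presheaf.*

*Proof.* Let $Y^\bullet$ be the canonical resolution of $cGc\Sigma W_0$ for the comonadic functor $|-|$. Each $Y^m$ has the form $CZ^m$, where $Z^m$ is $\kappa$-small for every inaccessible $\kappa$.

The presheaves $\operatorname{Map}(V-,Y^m)$ are represented by $F_0Z^m$, so these objects form a cosimplicial object of $\mathcal A$. Let $X_k$ be its $k$th partial totalization. This is a finite limit of the $F_0Z^m$ (Lurie, 2017, Lemma 1.2.4.17). Put $L_k=\Omega X_k$. The $L_k$ are $\kappa$-small and form a tower with
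$$\lim_k\operatorname{Map}(-,L_k)\simeq\operatorname{Map}(V-,cGcW_0).$$

Suppose that $\prod_k\operatorname{Map}(-,L_k)$ is a retract of a representable. Idempotents split in the cocomplete ∞-category $\mathcal A$, so $\prod_kL_k$ exists. Hence so does $P=\lim_kL_k$, and $P$ represents $\operatorname{Map}(V-,cGcW_0)$.

The elements of this presheaf are the coalgebras for the endofunctor $\Psi=cGcW_0\times\Phi(-)$. We thus have a terminal coalgebra $\zeta:VP\to\Psi VP$. Now apply the argument of Lambek (1968). Terminality gives a coalgebra map $u:(\Psi VP,\Psi\zeta)\to(VP,\zeta)$, and forces $u\zeta\simeq\mathrm{id}$. Then $\zeta u\simeq\Psi(u\zeta)\simeq\mathrm{id}$. So $\zeta$ is an equivalence, contradicting Lemma 5.1.3. ∎

## 5.3 The Comonad

Let $\mathcal F$ be the ∞-category of **families** $(B,X)$, where $B$ is a space and $X:B\to\mathcal A$. Writing $\sum$ for total spaces and $\prod$ for spaces of sections, we have
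$$\operatorname{Map}((B,X),(B',X'))=\prod_{b:B}\sum_{b':B'}\operatorname{Map}(X_b,X'_{b'}).$$
We identify $\mathcal A$ with the full subcategory of families over a point. Its zero object is then the terminal object $1$ of $\mathcal F$, and $\operatorname{Map}(1,(B,X))\simeq B$.

The formula for mapping spaces also describes limits. A diagram $(B_j,X_j)$ has the limit
$$\Big(\lim_jB_j,\ \ b\mapsto\lim_j(X_j)_{b_j}\Big),\tag{5.3}$$
provided that the indicated limits exist in $\mathcal A$.

Define $U:\mathcal F\to\mathcal S$ by $U(B,X)=\sum_{b:B}U_0X_b$. Comparing fibers over $\lim_jB_j$, we see that $U$ preserves (5.3) whenever $U_0$ preserves the indicated limits. The base points make $B$ a natural retract of $U(B,X)$.

**Lemma 5.3.1.** *The functor $U$ is Cartesian and comonadic. Its comonad is*
$$\Box Z\simeq\sum_{z:Z}U_0F_0(Z,z)\simeq Z^{S^1\times\mathbb N}\times\sum_{z:Z}\Omega^\infty R(Z,z).\tag{5.4}$$

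*Proof.* It is Cartesian because $U_0$ is. If $Uf$ is an equivalence, so is its retract, the map of bases. The maps of fibers are then equivalences too. Since $U_0$ is conservative, so is $U$.

Put $FZ=(Z,\ z\mapsto F_0(Z,z))$. Then
$$\operatorname{Map}((B,X),FZ)\simeq\prod_{b:B}\sum_{z:Z}\operatorname{Map}_*(U_0X_b,(Z,z))\simeq\prod_{b:B}\operatorname{Map}(U_0X_b,Z).$$
The last space is $\operatorname{Map}(U(B,X),Z)$. So $U\dashv F$, and (5.4) follows from Lemma 5.2.1.

Let $(B^\bullet,X^\bullet)$ be a cosimplicial object whose image $Z^\bullet$ under $U$ is split, with augmentation $Z^{-1}$. Fix $b\in\lim B^\bullet$. It determines a cosimplicial object $X_b^\bullet$ of $\mathcal A$, and makes
$$B^\bullet\to Z^\bullet\to B^\bullet$$
a retraction of cosimplicial pointed spaces. The fiber of the second map is $U_0X^\bullet_b$.

The base point of $Z^\bullet$ comes from a point of $Z^{-1}=\lim Z^\bullet$. The object $[-1]$ is initial in the category indexing split cosimplicial objects, so this point lifts the whole split diagram to $\mathcal S_*$. Hence $D$ preserves the limit of $Z^\bullet$. It then preserves the limit of the retract $B^\bullet$. Being Cartesian, it also preserves the limit of the fiber $U_0X_b^\bullet$.

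By Lemma 5.1.2(1), $X_b^\bullet$ has a limit in $\mathcal A$, preserved by $U_0$. By (5.3), $(B^\bullet,X^\bullet)$ has a limit preserved by $U$. The Barr–Beck–Lurie theorem applies. ∎

**Lemma 5.3.2.** *For every inaccessible $\kappa$, the comonad (5.4) preserves maps with $\kappa$-small fibers.*

*Proof.* Let $f:Z'\to Z$ have $\kappa$-small fibers. The fibers of $f^{S^1\times\mathbb N}$ are countable limits of fibers of $f$, so they are $\kappa$-small. On the second factor of (5.4), $\Box f$ is the composite
$$\sum_{z':Z'}\Omega^\infty R(Z',z')\to\sum_{z':Z'}\Omega^\infty R(Z,fz')\to\sum_{z:Z}\Omega^\infty R(Z,z).$$
The second map is a pullback of $f$. The first is an infinite loop map over each $z'$. Since $R$ is Cartesian, each of its fibers is either empty or equivalent to $\Omega^\infty R(f^{-1}(fz'),z')$. This is $\kappa$-small by Lemma 5.2.1. ∎

**Theorem 5.3.3.** *There is a Cartesian comonad $\Box$ on $\mathcal S$ with the following properties.*

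1. *The ∞-category $\mathcal S^\Box$ is not Cartesian closed, and lacks some countable products.*
2. *For every inaccessible $\kappa$, $\Box$ is a display comonad on $(\mathcal S,\kappa)$, but $\mathrm{Tp}_\Box$ is not representable.*

*Proof.* Take the comonad of Lemma 5.3.1, so that $\mathcal S^\Box\simeq\mathcal F$. Let $(L_k)$ be as in Lemma 5.2.2.

1. Let $L$ be the coproduct of the $L_k$ in $\mathcal A$, and let $N=(\mathbb N,0)\in\mathcal F$. For $T\in\mathcal F$, we have $T\times N\simeq\coprod_{\mathbb N}T$. An exponential $L^N$ is therefore the same as a countable power of $L$.

   Suppose that it exists. Its base is $\operatorname{Map}(1,L)^{\mathbb N}\simeq *$, so it lies in $\mathcal A$. As $\mathcal A$ is pointed, each $L_k$ is a retract of $L$. Thus $\prod_k\operatorname{Map}(-,L_k)$ is a retract of $\operatorname{Map}_{\mathcal A}(-,L^N)$, contradicting Lemma 5.2.2.

2. The first claim is Lemma 5.3.2. By univalence, $\mathrm{Tp}_\Box\simeq\mathcal D_\Box^\simeq$. Suppose that $(B,X)$ represents this presheaf.

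   Put $M=(\mathbb N,\ k\mapsto L_k)$. The display $M\to1$ is classified by a point $b\in B$. For $T\in\mathcal A$, restriction along the zero map $1\to T$ gives a map $\operatorname{Map}(T,(B,X))\to B$, whose fiber over $b$ is $\operatorname{Map}_{\mathcal A}(T,X_b)$. The zero map in this fiber classifies $T\times M\to T$. Taking loops, we obtain
   $$\operatorname{Map}_{\mathcal A}(T,\Omega X_b)\simeq\operatorname{fib}_{\mathrm{id}}\big(\operatorname{Aut}_T(T\times M)\to\operatorname{Aut}(M)\big).$$
   An automorphism in this fiber induces the identity on the base $\mathbb N$. The fiber is therefore
   $$\prod_k\operatorname{fib}_{\mathrm{id}}\big(\operatorname{Aut}_T(T\times L_k)\to\operatorname{Aut}(L_k)\big).$$

   Each $L_k$ is a group object. Translation and evaluation at the unit give pointed maps
   $$\operatorname{Map}(T,L_k)\to\operatorname{Aut}_T(T\times L_k)\to\operatorname{Map}(T,L_k),$$
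   which form a retraction naturally in $T$. Since $\operatorname{Map}(1,L_k)$ is contractible, passing to fibers of restriction along $1\to T$ exhibits $\operatorname{Map}(T,L_k)$ as a natural retract of the $k$th factor above. So $\prod_k\operatorname{Map}(-,L_k)$ is a retract of $\operatorname{Map}_{\mathcal A}(-,\Omega X_b)$, again contradicting Lemma 5.2.2. ∎

Neither the construction of $\Box$ nor part (1) uses a large cardinal.

The coalgebras for an *accessible* Cartesian comonad on $\mathcal S$ do form an ∞-topos. They are presentable (see Ramzi, 2024, Proposition 3.8), and inherit Giraud's axioms along $U$. Even this does not suffice for a given universe.

**Proposition 5.3.4.** *For every inaccessible $\kappa$, there is an accessible Cartesian display comonad on $(\mathcal S,\kappa)$ whose displays of coalgebras are not closed under exponentials.*

*Proof.* Replace $D$ by the functor $D_\kappa$ that agrees with $D$ on $\kappa$-small pointed spaces and preserves $\kappa$-filtered colimits. Every cospan in $\mathcal S_*$ is a $\kappa$-filtered colimit of cospans of $\kappa$-small spaces (Lurie, 2009, Proposition 5.3.5.15). Such colimits commute with pullbacks, so $D_\kappa$ is Cartesian.

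Lemmas 5.1.1(1), 5.1.2, 5.2.1, 5.3.1 and 5.3.2 use only that $D$ is Cartesian and preserves $\kappa$-smallness. They thus yield a Cartesian display comonad on $(\mathcal S,\kappa)$. It preserves $\kappa$-filtered colimits by (5.4), since these commute with countable limits.

Lemmas 5.1.1(2) and 5.1.3 remain valid for $\kappa$-small $W$ and $|Y|$, because their proofs then evaluate $D$ only on $\kappa$-small spaces. Retracts and equalizers preserve $\kappa$-smallness. So the proof of Lemma 5.2.2 shows that $\prod_k\operatorname{Map}(-,L_k)$ is not a retract of a presheaf represented by a $\kappa$-small object. The proof of Theorem 5.3.3(1) now shows that $L^N$ is not $\kappa$-small, although $L\to1$ and $N\to1$ are displays. ∎

### Comparison to Other Work

The closest results are those of Zwanziger (2023) and its sequel on hierarchies of universes (Zwanziger, 2024). Warren (2007) treats coalgebras in categories of classes, and Uemura (2019) treats pushforwards and W-types of coalgebras. Gratzer et al. (2022) construct strict universes in Grothendieck toposes by other means. All of this work is 1-categorical. For ordinary toposes, it is classical that preservation of pullbacks suffices (Johnstone, 2002, §A4.2).

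On the homotopical side, Shulman (2015) constructs univalent universes for inverse diagrams and gluing. Shulman (2019, §8) constructs them for certain categories of coalgebras in a locally presentable setting. Theorem 4.1.1 assumes no presentability. Given a proper class of inaccessibles, Theorem 5.3.3 also shows that the elementary ∞-toposes of Rasekh (2018) and of Apol and Petrowitsch (2025) are not closed under coalgebras for Cartesian comonads.

Several ingredients have earlier sources. The iteration (3.1) is in the spirit of the duals of the constructions of Kelly (1980). The functor $E$ extracts a spectrum from arbitrarily high homotopy groups, as the telescopic functors of Bousfield and Kuhn do (see Kuhn, 2008). The passage from $\mathcal A$ to $\mathcal F$ is the construction behind Joyal's notion of locus (see Hoyois, 2019).
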